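\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof that anchored expansion\\ implies positive speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\aec}{\mathbf{i}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ev}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hull}[1]{\widehat{#1}}

\begin{document}
\maketitle

\begin{abstract}
Vir\'ag (2000) proved that the random walk on a graph with bounded
geometry and anchored expansion has positive lim inf speed. We give a
short proof, based on a counting argument and one supermartingale, and
obtain a better lower bound for the speed. The same estimate contains
a heat kernel bound of order $\exp(-cn^{1/3})$.
\end{abstract}

\section{Introduction}

Benjamini, Lyons and Schramm (1999) proposed anchored expansion as a
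substitute for nonamenability that can survive random perturbations of
a graph. Inequalities of the same anchored type appear in the
transience criterion of Thomassen (1992). Throughout, $G=(V,w)$ is an
infinite connected weighted graph. Thus $w(u,v)=w(v,u)\ge 0$, the
edges are the pairs of positive weight, and loops are allowed. Write
$w(v)=\sum_u w(u,v)$. A set $S$ of vertices or of edges has
{\bf volume} $|S|$, the total weight of its elements. For $S\subset V$,
the edges joining $S$ to $V\setminus S$ form the {\bf edge boundary}
$\partial S$. The {\bf anchored expansion constant} $\aec(G)$ is the
supremum of all $i\ge0$ such that each vertex belongs to only finitely
many finite connected sets $S$ with $|\partial S|<i|S|$. The graph has
{\bf $w_0$-bounded geometry} if $w(u,v)\ge1$ for every edge and
$w(v)\le w_0$ for every vertex.

Let $\{X_n\}$ be the random walk on $G$ started at a vertex $o$, and
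let $|X_n|$ be its graph distance from $o$. Settling a conjecture of
Benjamini, Lyons and Schramm, Vir\'ag (2000) showed that
$\liminf |X_n|/n\ge c\,\aec(G)^7w_0^{-3}$ almost surely. Since
$\aec(G)\le1$ and $w_0\ge2$, his theorem is contained in the following
one.

\newcommand{\mainth}{There is an absolute constant $c>0$ such that,
whenever $G$ has $w_0$-bounded geometry,
$$
 \liminf_{n\to\infty}\frac{|X_n|}{n}\ \ge\
 \frac{c\,\aec(G)^5}{w_0\log w_0}\qquad\mbox{a.s.}
$$}
\begin{thm}\label{main th}\mainth\end{thm}

Vir\'ag splits the graph into finite ``islands'' and an ``ocean'' with
positive Cheeger constant. Watched only in the ocean, the walk escapes
linearly, so the difficulty is to bound the time lost on islands. He
does this by merging islands into a hierarchy of ``countries'',
estimating two moments of the time spent in each, and applying a law
of large numbers at every level of the hierarchy. We know of no other
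proof of the full statement. Delmotte and Rau (2009) showed, using
level sets of the Green function, the weaker fact that $|X_n|/n$
almost surely does not tend to $0$. Benjamini, Paquette and Pfeffer
(2014) gave a short argument for stationary random graphs, where the
ergodic theorem controls the time on islands.

We deduce Theorem \ref{main th} from an estimate at a fixed time.

\newcommand{\setth}{There is an absolute constant $c>0$ with the
following property. If $G$ has $w_0$-bounded geometry and $\aec(G)>0$,
then for all large $n$ and all $B\subset V$ with
$|B|\le\exp(c\,\aec(G)^5n/w_0)$,
$$
 \pr_o(X_n\in B)\le\exp\bigl(-c\,\aec(G)^2w_0^{-2/3}n^{1/3}\bigr).
$$}
\begin{thm}\label{set th}\setth\end{thm}

When $B$ is a single vertex this is the heat kernel bound of Vir\'ag
(2000, Theorem 1.2), with the same dependence on $\aec(G)$ and $w_0$
but a smaller numerical factor. His Example 6.1 shows that the power
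$n^{1/3}$ is optimal.

The proof follows the {\bf hull} of the trajectory, that is, the
visited vertices together with all the islands they touch. It has two
steps. First, up to time $n$ the hull is unlikely to contain an island
of volume much larger than $n^{1/3}$. Indeed, the large islands within
reach of the walker have total volume at most linear in $n$, while the
walk spreads out exponentially. Second, in the absence of large
islands the hull grows linearly. Indeed, each new piece is discovered
from the ocean, and the expected time ever spent in it is then at most
a constant times its volume. By anchored expansion, a fixed proportion
of the hull is ocean, so the walk has made linearly many ocean steps.
No hierarchy of scales is needed, and islands are never grouped or
separated from each other.

Three ideas are taken from Vir\'ag (2000): islands and the induced
walk on the ocean, joining islands by paths in order to apply anchored
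expansion, and the cutoff $n^{1/3}$ from his heat kernel argument. Our
islands are defined differently, and everything we need about them is
proved below. The second step is a version of the familiar principle
that a bounded Green function forces a linear range; see Benjamini and
Salez (2026) for a recent use. Bou-Rabee and Peres (2026) study the
range of once-reinforced walk with a related supermartingale, built
from the expected exit time of the explored region. The passage from a
bounded expected occupation time to an exponential estimate follows
the idea of Khas'minskii (1959).

Section \ref{notation s} records the two classical results that we
use. Section \ref{geometry s} constructs the islands, Section
\ref{walk s} carries out the two steps above, and Section
\ref{speed s} derives the theorems.

\section{Notation}\label{notation s}

The walk steps from $u$ to $v$ with probability $w(u,v)/w(u)$. We
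write $\pr_x$ and $\ev_x$ when it starts at $x$, and omit the
subscript when $x=o$. For disjoint vertex sets, $w(S,T)$ is the total
weight of the edges between $S$ and $T$. From now on $G$ has
$w_0$-bounded geometry. In particular, every vertex has at most $w_0$
neighbors, a vertex set has at most $|S|$ elements, and a ball of
radius $r$ has volume at most $w_0^{r+2}$. The letter $C$ stands for
constants that may change from line to line. These constants, and the
meaning of ``large $n$'', may depend on $G$, $w_0$ and $o$.

The first classical result is {\bf Cheeger's inequality} (Dodziuk
(1984), Mohar (1988); see Lyons and Peres (2016), Section 6.2). If
$|\partial S|\ge i|S|$ for every finite vertex set of a weighted
graph, then the transition operator of its random walk has norm at
most $(1-i^2)^{1/2}\le1-i^2/2$ on the space $L^2$ of the vertex
weights.

The {\bf Green function} $\Gr(x,S)$ is the expected number of times
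$j\ge0$ with $X_j\in S$, for the walk started at $x$. Reversibility
and the strong Markov property give
$w(x)\Gr(x,y)=w(y)\Gr(y,x)\le w(y)\Gr(x,x)$, and hence
\begin{equation}\label{green}
 \Gr(x,S)\le|S|\,\Gr(x,x)/w(x).
\end{equation}
This also holds for the walk killed on leaving a finite set $I\ni x$.
The second classical result is that, for this killed walk,
$\Gr(x,x)/w(x)$ is the effective resistance between $x$ and
$V\setminus I$, which is at most the resistance of any path joining
them (Lyons and Peres (2016), Chapter 2). Our edges have resistance at
most $1$, so
\begin{equation}\label{exit}
 \ev_x(\mbox{exit time from }I)\le|I|\,\dist(x,V\setminus I).
\end{equation}

\section{Geometry of islands and hulls}\label{geometry s}

Assume that $\aec(G)>0$, and put $i:=\aec(G)/3$. As $2i<\aec(G)$,
there is a constant $K\ge0$ such that
\begin{equation}\label{anchor}
 |\partial S|\ge2i|S|-K\qquad\mbox{for all finite connected }S\ni o.
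\end{equation}

Call a vertex set {\bf admissible} if each of its connected components
$I$ is finite and satisfies $|\partial I|\le i|I|$. The empty set is
admissible, and so is the union of any chain of admissible sets.
Indeed, a vertex lies in only finitely many finite connected sets with
$|\partial I|\le i|I|$, so its component stabilizes along the chain.
By Zorn's lemma there is a maximal admissible set $A$, which we fix.
Its components are the {\bf islands}, and $\Omega:=V\setminus A$ is
the {\bf ocean}. No edge joins two different islands. The {\bf hull}
$\hull S$ of a vertex set $S$ is the union of $S$ and all islands that
meet $S$ or are adjacent to it.

\begin{lem}\label{hull}
Let $S$ be a finite vertex set.
\begin{itemize}
\item[(a)] If $S\subset\Omega$, then $w(S,\Omega\setminus S)\ge i|S|$.
\item[(b)] If $S$ is connected and contains $o$, then
$i|\hull S|\le|S\cap\Omega|+K$.
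\end{itemize}
\end{lem}

\begin{proof}
The hull is finite. An edge leaving it either leaves one of its
islands or joins $S\cap\Omega$ to $\Omega\setminus S$. Therefore
\begin{equation}\label{boundary}
 |\partial\hull S|\le i|\hull S\cap A|+w(S\cap\Omega,\Omega\setminus S).
\end{equation}
In (a), both sides are additive over the components of $S$, so we may
assume that $S$ is connected and nonempty. The components of $A\cup S$
are then $\hull S$ and the remaining islands. The maximality of $A$
forces $|\partial\hull S|>i|\hull S|=i|\hull S\cap A|+i|S|$, and
(\ref{boundary}) gives (a). In (b) the hull is connected, so
(\ref{anchor}) and (\ref{boundary}) give
$2i|\hull S|-K\le i|\hull S|+|S\cap\Omega|$.
\end{proof}

Islands are finite, so the walk almost surely visits the ocean
infinitely often. Let $Y_0,Y_1,\ldots$ be its positions at these
visits, and let $Q$ be the transition matrix of this induced chain.
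Each row of $Q$ has finitely many nonzero entries. Reversing paths
shows that $w(x)Q(x,y)$ is symmetric, and it is clearly at least
$w(x,y)$. So $\{Y_m\}$ is the random walk on a weighted graph with
vertex set $\Omega$, the same vertex weights as $G$, and edge weights
no smaller. By Lemma \ref{hull}(a) and Cheeger's inequality,
$$
 \|Q\|\le\rho:=1-i^2/2.
$$
Hence $Q^m(x,y)\le\rho^m\sqrt{w(y)/w(x)}\le\rho^mw(y)$. Summing over
$y$ and conditioning on $Y_0$, we get
\begin{equation}\label{spread}
 \pr_x(Y_m\in B)\le\rho^m|B|\qquad
 \mbox{for all }x\in V,\ B\subset V,\ m\ge0.
\end{equation}

\section{Random walk and the growth of its hull}\label{walk s}

Let $S_j$ be the hull of $\{X_0,\ldots,X_j\}$. Fix a large time $n$,
and set
$$
 k:=\lfloor(n/w_0^2)^{1/3}\rfloor,\qquad t:=2w_0k/i.
$$
Both are of order $n^{1/3}$, and $n/t^2\ge i^2k/4$. An island is
{\bf large} if its volume exceeds $t$, and {\bf small} otherwise.

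\begin{lem}\label{large}
The probability that $S_n$ contains a large island is at most
$Cn^2\rho^k$.
\end{lem}

\begin{proof}
Every island in $S_n$ is adjacent to some $Y_m$ with $m\le n$. By
Lemma \ref{hull}(b), the hull of the trajectory up to the visit
$Y_{k-1}$ has volume at most $(w_0k+K)/i\le t$. So $Y_m$ cannot be
adjacent to a large island when $m<k$.

Now let $k\le m\le n$, and condition on the trajectory up to the visit
$Y_{m-k}$. Consider the large islands that are adjacent to $Y_m$ with
positive conditional probability. There are finitely many, say $r$,
and their total volume $v$ is at least $rt$. For each of them choose
one continuation of the trajectory that makes $k$ more ocean visits
and ends next to that island. The trajectory and these $r$
continuations form a connected set that contains $o$ and has at most
$n+rk$ ocean vertices. Its hull contains all $r$ islands, so by Lemma
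\ref{hull}(b),
$$
 iv\le w_0(n+rk)+K\le w_0n+\frac{iv}{2}+K.
$$
Thus $v\le Cn$, whatever the trajectory. The ocean vertices adjacent
to these islands have volume at most $w_0v$. By the strong Markov
property and (\ref{spread}), the conditional probability that $Y_m$ is
one of them is at most $Cn\rho^k$. Sum over $m$.
\end{proof}

For the second step we need two bounds on the Green function.

\begin{lem}\label{time}
Let $S$ be a finite vertex set.
\begin{itemize}
\item[(a)] If $x\in\Omega$, then $\Gr(x,S)\le2i^{-2}|S|$.
\item[(b)] If $S$ is a union of ocean vertices and small islands, and
$|S|\le n$, then $\Gr(x,S)\le2t^2$ for every $x\in V$.
\end{itemize}
\end{lem}

\begin{proof}
For $x\in\Omega$, (\ref{spread}) gives
$\Gr(x,x)\le w(x)\sum_m\rho^m=2i^{-2}w(x)$. So (a) follows from
(\ref{green}).

For (b), let $Z$ be the set of ocean vertices in $S$ or adjacent to
$S$. Then $|Z|\le2w_0n$, so by (\ref{spread}) the expected number of
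visits to $Z$ is at most $\sum_m\min(1,\rho^m|Z|)\le C\log n$. By
(\ref{exit}), a stay on a small island has expected length at most
$t^2$, and at most $t$ if it begins next to the ocean. Apart from a
possible initial one, each stay on an island of $S$ immediately
follows a visit to $Z$. Hence
$\Gr(x,S)\le t^2+(1+t)\,C\log n\le2t^2$, since $n$ is large.
\end{proof}

\begin{lem}\label{growth}
The probability that $|S_n|\le i^2n/8$ and all islands in $S_n$ are
small is at most $2\exp(-i^2k/32)$.
\end{lem}

\begin{proof}
Let $U_j:=\Gr(X_j,S_j)$, and let $\mathcal F_j$ be the $\sigma$-field
generated by $X_0,\ldots,X_j$. Since $X_j\in S_j$,
\begin{equation}\label{drift}
 \ev\bigl(\Gr(X_{j+1},S_j)\mid\mathcal F_j\bigr)=U_j-1.
\end{equation}
Put $D_j:=|S_{j+1}\setminus S_j|$. If $X_{j+1}$ is on an island, then
that island already lies in $S_j$, and $S_{j+1}=S_j$. If not, Lemma
\ref{time}(a) applies at $X_{j+1}$. In both cases
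$U_{j+1}\le\Gr(X_{j+1},S_j)+2i^{-2}D_j$, and so
\begin{equation}\label{jump}
 2t^2+U_{j+1}\le
 \bigl(2t^2+\Gr(X_{j+1},S_j)\bigr)\exp(i^{-2}D_j/t^2).
\end{equation}
Define
$$
 W_j:=(2t^2+U_j)\exp\Bigl(\frac{j-4i^{-2}|S_j|}{4t^2}\Bigr).
$$
When $U_j\le2t^2$, (\ref{jump}) and (\ref{drift}) give
$$
 \ev(W_{j+1}\mid\mathcal F_j)\le
 W_j\Bigl(1-\frac1{2t^2+U_j}\Bigr)e^{1/(4t^2)}\le W_j.
$$
Thus $\{W_j\}$, stopped as soon as $U_j>2t^2$, is a nonnegative
supermartingale. For large $n$, Lemma \ref{time}(b) applies to the
fixed set $S_0$, so $W_0\le4t^2$. On the event in the statement, Lemma
\ref{time}(b) shows that the process is not stopped by time $n$, and
$W_n\ge2t^2\exp(n/(8t^2))$. By Markov's inequality, this event has
probability at most $2\exp(-n/(8t^2))\le2\exp(-i^2k/32)$.
\end{proof}

\section{Bounds on the heat kernel and the speed}\label{speed s}

It remains to combine Lemmas \ref{large} and \ref{growth} with the
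decay of the induced chain.

\medskip\noindent{\bf Theorem \ref{set th}.} {\it\setth}

\begin{proof}
Suppose that neither of the events in Lemmas \ref{large} and
\ref{growth} occurs. Then $|S_n|>i^2n/8$ and all islands in $S_n$ are
small. By Lemma \ref{hull}(b), the walk has visited at least
$(i^3n/8-K)/w_0$ ocean vertices by time $n$. For large $n$, its last
ocean position up to that time is therefore $Y_m$ for some
$$
 m\ge M:=i^3n/(9w_0).
$$
Moreover, $X_n$ either equals $Y_m$ or lies on a small island adjacent
to it, so $\dist(X_n,Y_m)\le t$. If $X_n\in B$, then $Y_m$ lies in the
$t$-neighborhood of $B$, which has volume at most $w_0^{t+2}|B|$.
Summing (\ref{spread}) over $m\ge M$ and using $\rho\le e^{-i^2/2}$,
we obtain
$$
 \pr(X_n\in B)\le Cn^2e^{-i^2k/2}+2e^{-i^2k/32}
 +2i^{-2}w_0^{t+2}\,|B|\,e^{-i^5n/(18w_0)}.
$$
If $|B|\le\exp(i^5n/(20w_0))$, then the last term is exponentially
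small in $n$, because $t\le Cn^{1/3}$. For large $n$ the right hand
side is then at most $\exp(-i^2(n/w_0^2)^{1/3}/33)$, uniformly in $B$.
As $i=\aec(G)/3$, the theorem holds with $c=1/5000$.
\end{proof}

\noindent{\bf Theorem \ref{main th}.} {\it\mainth}

\begin{proof}
We may assume that $\aec(G)>0$. Take $c=10^{-4}$, and let $B_n$ be the
ball around $o$ of radius $c\,\aec(G)^5n/(w_0\log w_0)$. Its volume is
at most $w_0^2\exp(c\,\aec(G)^5n/w_0)$, so Theorem \ref{set th}
applies to $B_n$ for all large $n$. Hence
$\sum_n\pr(X_n\in B_n)<\infty$. By the Borel--Cantelli lemma, almost
surely $X_n\notin B_n$ for all large $n$.
\end{proof}

\section*{References}
\def\labelenumi{[\arabic{enumi}]}
\begin{enumerate}
\item
Benjamini, I., Lyons, R. and Schramm, O. (1999) Percolation
perturbations in potential theory and random walks, in {\it Random
Walks and Discrete Potential Theory (Cortona, 1997)}, 56--84.
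Cambridge Univ. Press.
\item
Benjamini, I., Paquette, E. and Pfeffer, J. (2014) Anchored expansion,
speed, and the hyperbolic Poisson Voronoi tessellation,
arXiv:1409.4312.
\item
Benjamini, I. and Salez, J. (2026) How fast does the range of simple
random walk grow? arXiv:2602.11051.
\item
Bou-Rabee, A. and Peres, Y. (2026) Once-reinforced random walk on
$\mathbb Z^d$ has range exponent at least $d/(d+1)$, arXiv:2610.00090.
\item
Delmotte, T. and Rau, C. (2009) Exit time for anchored expansion,
arXiv:0903.3892. Shorter version: A note on exit time for anchored
isoperimetry, {\it Ann. Fac. Sci. Toulouse Math.} {\bf 24} (2015),
817--835.
\item
Dodziuk, J. (1984) Difference equations, isoperimetric inequality and
transience of certain random walks, {\it Trans. Amer. Math. Soc.}
{\bf 284}, 787--794.
\item
Khas'minskii, R. Z. (1959) On positive solutions of the equation
$\mathfrak Au+Vu=0$, {\it Theory Probab. Appl.} {\bf 4}, 309--318.
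\item
Lyons, R. and Peres, Y. (2016) {\it Probability on Trees and
Networks}. Cambridge Univ. Press.
\item
Mohar, B. (1988) Isoperimetric inequalities, growth, and the spectrum
of graphs, {\it Linear Algebra Appl.} {\bf 103}, 119--131.
\item
Thomassen, C. (1992) Isoperimetric inequalities and transient random
walks on graphs, {\it Ann. Probab.} {\bf 20}, 1592--1600.
\item
Vir\'ag, B. (2000) Anchored expansion and random walk, {\it Geom.
Funct. Anal.} {\bf 10}, 1588--1605. arXiv:math/0102199.
\end{enumerate}

\end{document}
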